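\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{A Short Proof of the Fluid Limit for Token-Based Auto-Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large server farms save energy by switching idle servers off, at the risk of
delaying tasks while these servers start up again. Mukherjee, Dhara, Borst and
van Leeuwaarden introduced a token-based scheme, TABS, under which both the
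delay and the wasted energy vanish as the number of servers $N$ grows. Their
analysis rests on a fluid limit with a discontinuous drift, obtained by
stochastic averaging.

We give an elementary proof of this fluid limit. The two discontinuities are
one-dimensional reflections that can be handled one after the other, and the
theorem then follows from Doob's inequality, the Arzel\`a--Ascoli theorem and one
Gronwall estimate. The same estimate shows that the fluid equations have a
unique solution and that the approximation error is $O(N^{-1/2})$. We also give
short proofs of global stability and of asymptotic optimality in steady state.
\end{abstract}

\section{Introduction}\label{sec:intro}

\head{Background and motivation.}
A data center that keeps all its servers running wastes energy when demand is
low. One that switches them off must wait for them to restart when demand
returns. Balancing these costs is harder when every server has its own queue,
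since the dispatcher then has no central backlog to react to. The TABS
(Token-based Auto Balance Scaling) scheme of Mukherjee, Dhara, Borst and van
Leeuwaarden~\cite{MDBL} adds two local rules to the Join-the-Idle-Queue
policy~\cite{JIQ}: a server that stays idle for long enough switches off, and a
task that finds no idle server running triggers a restart.

The main theorem of~\cite{MDBL} describes the fluid limit of this system, and
the optimality of the scheme is deduced from it. The difficulty is that the
drift jumps when the system runs out of idle servers that are on, and again when
it runs out of servers that are off. The proof in~\cite{MDBL} passes to random
occupation measures, applies the averaging theorem of Hunt and Kurtz~\cite{HK},
and determines the stationary law of a two-dimensional fast Markov chain in four
cases. This shows that subsequential limits satisfy the fluid equations.
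Convergence to a single deterministic path also requires these equations to have
only one solution. We have not found a proof of that in~\cite{MDBL} or in later
work.

\head{Key contributions.}
We prove the whole theorem, uniqueness included, without a fast chain,
occupation measures or tightness of probability laws. Let $y$ count the tasks
that find no idle-on server, and let $z$ count those among them that find no
idle-off server either. Then $y$ is the regulator that keeps the number of
idle-on servers nonnegative, and $z$ does the same for the idle-off servers. The
first reflection does not involve $z$, so a scalar comparison controls first $y$
and then $z$. The effect of $y$ on the queue lengths depends on the state, and
one integration by parts along the fluid path takes care of that.

The outcome is a pathwise bound on the distance to the fluid limit in terms of
the initial error and a martingale. It gives an error of order $N^{-1/2}$,
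allows infinite buffers, and extends to phase-type service times. In the
appendix we derive the steady-state results of~\cite{MDBL} from an $L^2$
estimate for the fluid equations. No result of~\cite{MDBL} is used.

\head{Discussion of related work.}
The closest predecessor in method is the paper of Bhamidi, Budhiraja and
Dewaskar~\cite{BBD}. For Join-the-Shortest-Queue and its power-of-$d$ variants,
they replaced a Hunt--Kurtz argument by Skorokhod maps and thereby obtained
uniqueness of the fluid limit. The idea of making this replacement is theirs.
Reflection maps are also used for load balancing in~\cite{EG,GBL}.
In~\cite{BBD} the directions of reflection are constant, whereas for TABS the
direction depends on the state and is singular when no server is busy. Fluid
limits with state-dependent reflection go back at least to Mandelbaum and
Pats~\cite{MP}, whose results we do not need. Fact~\ref{fact:sk} below is the
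classical Lipschitz property of Skorokhod's map~\cite{Sk}.

Taking Lipschitz limits of sample paths and identifying them at points of
differentiability is also standard; see~\cite{TX,GTZ}. Anselmi~\cite{An} follows
that route for an asynchronous auto-scaling model and characterizes its limit
points. Mukherjee and Stolyar~\cite{MS} extend the steady-state optimality of
TABS to infinite buffers, a result that we do not reprove. Our stability proof
starts from two observations in~\cite[Appendix~B]{MDBL}: the fraction of busy
servers cannot decrease while it is below the load, and its excess over the load
is integrable.

\head{Organization of the paper.}
Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states
the results. Section~\ref{sec:phase} treats phase-type service times.
Section~\ref{sec:proofs} proves the fluid limit, and Section~\ref{sec:concl}
concludes. The steady-state proofs are in Appendix~\ref{app:stat}.

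\section{Details of model and algorithm}\label{sec:model}

\head{Model description.}
There are $N$ servers, each with room for $B\in\{1,2,\dots,\infty\}$ tasks.
Tasks arrive as a Poisson process of rate $N\lambda(t)$, where $\lambda$ is
measurable and $0<\lambda(t)\le\Lambda<\infty$. Service requirements are
independent and exponential with mean one, so a busy server completes tasks at
rate one. A server without tasks is \emph{idle-on}, \emph{idle-off} or \emph{in
setup}.

\head{Algorithm specification.}
Fix $\mu,\nu>0$. The token exchange of TABS implements the following rules.
\begin{itemize}
\item An arriving task goes to an idle-on server if there is one.
\item Otherwise it goes to a uniformly chosen busy server, and is lost if that
server is full or if no server is busy. At the same time one idle-off server, if
there is any, enters setup.
\item A server that completes its last task becomes idle-on. An idle-on server
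becomes idle-off at rate $\mu$, and a server in setup becomes idle-on at
rate~$\nu$.
\end{itemize}

\head{Notation.}
Let $q_i^N$ be the fraction of servers with at least $i$ tasks, and let
$\delta_0^N$ and $\delta_1^N$ be the fractions that are idle-off and in setup.
These form a Markov process $x^N$. For a state
$x=(q_1,q_2,\dots,\delta_0,\delta_1)$, with $q_{B+1}=0$ if $B<\infty$, put
\[
u=1-q_1-\delta_0-\delta_1,\qquad \sigma=q_1-q_2+\nu\delta_1 .
\]
Thus $u$ is the fraction of idle-on servers and $\sigma$ is the rate at which
they are created. The state space and its norm are
\[
E=\{x:\ q_1\ge q_2\ge\dots\ge0,\ \ \delta_0,\delta_1,u\ge0\},\qquad
\|x\|=\sum_{i=1}^B2^{1-i}|q_i|+|\delta_0|+|\delta_1| .
\]
The weights sum to at most $4$, and the norm induces the product topology, in
which $E$ is compact. A dot denotes a time derivative, and $0/0=0$.

\section{Overview of results}\label{sec:results}

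For $x\in E$ and $\lambda>0$ define
\[
p_0=\begin{cases}1,&u>0,\\ \min\{\sigma/\lambda,1\},&u=0,\end{cases}
\qquad\qquad
p_i=(1-p_0)\,\frac{q_i-q_{i+1}}{q_1},\quad i\ge1 .
\]
The \emph{fluid equations} for a path $x$ in $E$ starting from $x^\infty$ are
\begin{equation}\label{eq:fluid}
\begin{aligned}
q_i(t)&=q_i^\infty+\int_0^t\big(\lambda p_{i-1}-q_i+q_{i+1}\big)\dif s,
  \qquad 1\le i\le B,\\
\delta_0(t)&=\delta_0^\infty+\mu\int_0^tu\dif s-\xi(t),\\
\delta_1(t)&=\delta_1^\infty+\xi(t)-\nu\int_0^t\delta_1\dif s,
\qquad\text{where}\quad
\xi(t)=\int_0^t\lambda(1-p_0)\ind{\delta_0>0}\dif s .
\end{aligned}
\end{equation}
All integrands are evaluated at $x(s)$ and $\lambda(s)$.

\begin{theorem}[Fluid limit]\label{th:fluid}
Suppose that $x^N(0)$ converges weakly to a point $x^\infty\in E$ with
$q_1^\infty>0$. Then \eqref{eq:fluid} has exactly one solution
$x:[0,\infty)\to E$, and for every $T>0$,
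\begin{equation}\label{eq:rate}
\E\sup_{t\le T}\|x^N(t)-x(t)\|\le C\big(\E\|x^N(0)-x^\infty\|+N^{-1/2}\big),
\end{equation}
where $C$ depends only on $T,\Lambda,\mu,\nu$ and $q_1^\infty$. In particular,
$x^N$ converges weakly to $x$ in the Skorokhod space $D_E[0,\infty)$.
\end{theorem}

The last assertion is \cite[Theorem~3.1]{MDBL}. The coefficient $p_i$ is the
share of the arrivals sent to servers with exactly $i$ tasks. When $u=0$,
idle-on servers can absorb tasks only as fast as they are created, which
explains $p_0$. Each remaining task starts a setup as long as $\delta_0>0$, and
$\xi$ counts these setups.

\head{Fixed point.}
For the rest of this section let $B<\infty$ and let $\lambda\in(0,1)$ be
constant. The fluid equations then have the fixed point $x^*$ given by
\[
q_1^*=\lambda,\qquad q_i^*=0\ \ (i\ge2),\qquad \delta_0^*=1-\lambda,\qquad
\delta_1^*=0 .
\]
The next three statements contain Propositions 3.2--3.4 of~\cite{MDBL}.

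\begin{proposition}[Global stability]\label{prop:stab}
There is a constant $C_0=C_0(\lambda,\mu,\nu,B)$ such that every solution of
\eqref{eq:fluid}, from any point of $E$, satisfies
$\int_0^\infty\|x(t)-x^*\|^2\dif t\le C_0$. In particular, $x(t)\to x^*$.
\end{proposition}

\begin{proposition}[Interchange of limits]\label{prop:inter}
If $x^N$ is stationary for each $N$, then $\E\|x^N(0)-x^*\|^2\to0$.
\end{proposition}

\head{Performance metrics.}
Let a server draw power $P_{\rm full}$ when busy or in setup, $P_{\rm idle}$
when idle-on, and none when off. Let $P^N$ be the stationary power per server
and $W^N$ the stationary waiting time of an admitted task. Serving all tasks
requires a mean power of at least $\lambda P_{\rm full}$ per server.

\begin{proposition}[Asymptotic optimality]\label{prop:opt}
As $N\to\infty$, $\E W^N\to0$ and $\E P^N\to\lambda P_{\rm full}$.
\end{proposition}

\begin{proof}
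In steady state tasks are admitted at the rate $N\E q_1^N$ at which they leave,
so Little's law gives $\E W^N=\sum_{i\ge2}\E q_i^N/\E q_1^N$. Also
$P^N=(q_1^N+\delta_1^N)P_{\rm full}+u^NP_{\rm idle}$. Now apply
Proposition~\ref{prop:inter}.
\end{proof}

\section{Extension to phase-type service times}\label{sec:phase}

Suppose that each server processes one task at a time, without preemption, and
that a service starts in phase $j\in\{1,\dots,K\}$ with probability $r_j$. Phase
$k$ ends at rate $\gamma_k$. It is followed by phase $j$ with probability
$r_{k,j}$, and by departure with probability $r_{k,0}$. Let $q_{i,j}$ be the
fraction of servers that have at least $i$ tasks and are in phase $j$. These
coordinates are nonincreasing in $i$ and get weight $2^{1-i}$ in the norm. Put
$q_1=\sum_jq_{1,j}$, and define $u$ and $p_0$ as before with
\[
\sigma=\nu\delta_1+\sum_k\gamma_kr_{k,0}(q_{1,k}-q_{2,k}).
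\]
Finally, let $p_{0,j}=r_jp_0$ and $p_{i,j}=(1-p_0)(q_{i,j}-q_{i+1,j})/q_1$ for
$i\ge1$, and set
\[
a_{i,j}=-\gamma_jq_{i,j}+\sum_k\gamma_k\big(r_{k,j}\,q_{i,k}
+r_{k,0}\,r_j\,q_{i+1,k}\big).
\]

\begin{theorem}[Fluid limit for phase-type service times]\label{th:phase}
Theorem~\ref{th:fluid} holds for this system, with the first line of
\eqref{eq:fluid} replaced by
$q_{i,j}(t)=q_{i,j}^\infty+\int_0^t(\lambda p_{i-1,j}+a_{i,j})\dif s$, and with
$C$ depending also on the service time distribution.
\end{theorem}

This is the counterpart of \cite[Theorem~4.1]{MDBL}. The equations printed there
have differences such as $q_{i,k}-q_{i+1,k}$ inside the sum defining $a_{i,j}$,
and an index shift in $p_{i,j}$. The form above is the one that matches the
convention ``at least $i$ tasks''.

\section{Proofs}\label{sec:proofs}

We first show that $x^N$ solves a reflected equation up to a small error. This
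is the only probabilistic step. We then show that the exact solutions of that
equation are the solutions of \eqref{eq:fluid}, that they exist, and that
approximate solutions stay close to them. Fix $T>0$ throughout.

\head{Reflection representation.}
Define vectors $b(t,x)$, $g(x)$ and $e$ by their coordinates:
\[
\begin{array}{c|ccc}
 & b & g & e\\ \hline
q_1 & \lambda(t)-q_1+q_2 & -1 & 0\\
q_i\ \ (i\ge2) & q_{i+1}-q_i & g_i(x)=(q_{i-1}-q_i)/q_1 & 0\\
\delta_0 & \mu u & -1 & 1\\
\delta_1 & -\nu\delta_1 & 1 & -1
\end{array}
\]
Here $b$ is the drift while idle-on servers are available, $g$ is the correction
for a task that finds none, and $e$ cancels the setup when no server is
idle-off. Note that $b$ is affine in $x$ and that $0\le g_i\le1$.

\begin{definition}
An \emph{$\eps$-path} consists of a c\`adl\`ag function $x:[0,T]\to E$ and
Lipschitz functions $y,z$ with $y(0)=z(0)=0$, such that
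\begin{gather}
x(t)=x(0)+m(t)+\int_0^tb(s,x)\dif s+\int_0^tg(x)\dif y+e\,z(t)
\quad\text{with}\quad\sup_{t\le T}\|m(t)\|\le\eps,\label{eq:path}\\
0\le\dot z\le\dot y\le\lambda,\qquad u\,\dot y=0,\qquad\delta_0\,\dot z=0
\qquad\text{a.e.}\label{eq:compl}
\end{gather}
\end{definition}

All coordinates of $x-m$ have a common Lipschitz constant, depending only on
$\Lambda,\mu,\nu$. The two reflections become visible when we read off $u$ and
$\delta_0$ from \eqref{eq:path}:
\begin{align}
u(t)&=\Big[u(0)+m_u(t)+\int_0^t(\sigma-\lambda-\mu u)\dif s\Big]+y(t),
  \label{eq:u}\\
\delta_0(t)&=\Big[\delta_0(0)+m_{\delta_0}(t)+\int_0^t\mu u\dif s-y(t)\Big]+z(t),
  \label{eq:d}
\end{align}
where $|m_u|,|m_{\delta_0}|\le\eps$. If $m=0$, then the $q_1$ row and
$\dot y\le\lambda$ give $\dot q_1\ge-q_1$, so
\begin{equation}\label{eq:q1}
q_1(t)\ge q_1(s)\,\mathrm e^{-(t-s)},\qquad s\le t .
\end{equation}

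\begin{lemma}[Martingale error]\label{lem:mart}
Let $y^N(t)=\int_0^t\lambda\ind{u^N=0}\dif s$ and
$z^N(t)=\int_0^t\lambda\ind{u^N=\delta_0^N=0}\dif s$. Then $(x^N,y^N,z^N)$ is an
$\eps_N$-path for a random $\eps_N$ with $\E\eps_N\le8\sqrt{\kappa T/N}$, where
$\kappa=1+\Lambda+\mu+\nu$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:compl} holds by construction. Each coordinate of $x^N$ moves
in steps of size $1/N$. Dropping superscripts, the rates of these steps are $N$
times the following:
\[
\begin{array}{c|cccc}
 & q_1 & q_i\ \ (i\ge2) & \delta_0 & \delta_1\\ \hline
\text{up} & \lambda-\dot y & g_i\,\dot y & \mu u & \dot y-\dot z\\
\text{down} & q_1-q_2 & q_i-q_{i+1} & \dot y-\dot z & \nu\delta_1
\end{array}
\]
In each column the difference is the corresponding coordinate of
$b+g\dot y+e\dot z$, and the sum is at most $\kappa$. Hence each coordinate of
the function $m$ defined by \eqref{eq:path} is a martingale, with second moment
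at most $\kappa T/N$ at time $T$. By Doob's $L^2$ inequality, the supremum of
its absolute value has mean at most $2\sqrt{\kappa T/N}$. Take
$\eps_N=\sup_{t\le T}\|m(t)\|$ and sum over the coordinates.
\end{proof}

\head{Exact paths.}
The coefficient $p_0$ is forced by the constraints \eqref{eq:compl} alone.

\begin{lemma}[Identification]\label{lem:id}
A function $x:[0,T]\to E$ solves the fluid equations if and only if $(x,y,z)$ is
a $0$-path for some $y,z$. In that case,
\begin{equation}\label{eq:id}
\dot y=\lambda(1-p_0),\qquad\dot y-\dot z=\dot y\,\ind{\delta_0>0}
\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Under \eqref{eq:id}, condition \eqref{eq:compl} holds, and \eqref{eq:path} with
$m=0$ is exactly \eqref{eq:fluid} with $\xi=y-z$. So it suffices to show that
every $0$-path satisfies \eqref{eq:id}. The functions $u$ and $\delta_0$ are
Lipschitz and nonnegative, so each has derivative zero at almost every time at
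which it vanishes.

If $u>0$, then $\dot y=0$. If $u=0$, then \eqref{eq:u} gives
$\dot y=\lambda-\sigma$, which is therefore nonnegative. In both cases
$\dot y=\lambda(1-p_0)$. If $\delta_0>0$, then $\dot z=0$. If $\delta_0=0$, then
\eqref{eq:d} gives $\dot y-\dot z=\mu u$, so
$(\dot y-\dot z)^2\le\mu u\,\dot y=0$.
\end{proof}

\begin{lemma}[Limits of approximate paths]\label{lem:lim}
If $(x^n,y^n,z^n)$ are $\eps_n$-paths and $\eps_n\to0$, then a subsequence
converges uniformly to a $0$-path.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $(x^n-m^n,y^n,z^n)$ converges uniformly along a
subsequence to a Lipschitz limit $(x,y,z)$. Then $x^n\to x$ uniformly, so $x$
takes values in $E$. The bounds $0\le\dot z\le\dot y\le\lambda$ persist, since
they say that $z$, $y-z$ and $\int_0^\cdot\lambda\dif s-y$ are nondecreasing.

If $\phi_n\to\phi$ boundedly a.e., then
$\int_0^t\phi_n\dif y^n\to\int_0^t\phi\dif y$, and likewise for $z$. Indeed,
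replacing $\phi_n$ by $\phi$ costs at most $\Lambda\int_0^T|\phi_n-\phi|\dif s$,
and for fixed $\phi$ the claim holds for step functions, which are dense in
$L^1$. This yields $\int_0^Tu\dif y=\int_0^T\delta_0\dif z=0$, and the rows
$q_1,\delta_0,\delta_1$ of \eqref{eq:path} with $m=0$. It yields the other rows
too if $q_1(t)>0$ for all $t>0$, because $g$ is continuous where $q_1>0$. When
$q_1(0)>0$, this positivity follows from \eqref{eq:q1}.

The case $q_1(0)=0$ is needed only in the appendix. If $q_1(t)=0$ for some
$t>0$, then $q_1=0$ on $[0,t]$ by \eqref{eq:q1}. On this interval we obtain in
turn $\dot y=\lambda>0$, then $u=0$, then $\delta_1=0$ by \eqref{eq:u}, then
$\delta_0=1$ and $\dot z=0$. So $\dot\delta_1=\lambda>0$, a contradiction.
\end{proof}

\head{The Lipschitz estimate.}
We use the following comparison of one-dimensional reflections.

\begin{fact}\label{fact:sk}
Let $w=\phi+\ell$ and $\tilde w=\tilde\phi+\tilde\ell$ be nonnegative on
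$[0,t]$, where $\ell,\tilde\ell$ are Lipschitz, nondecreasing and zero at time
$0$. If $w\dot\ell=\tilde w\dot{\tilde\ell}=0$ a.e., then
$|\ell(t)-\tilde\ell(t)|\le c:=\sup_{s\le t}|\phi(s)-\tilde\phi(s)|$.
\end{fact}

\begin{proof}
Where $\ell-\tilde\ell>c$ we have $w>\tilde w\ge0$, and hence $\dot\ell=0$ a.e.
So $(\ell-\tilde\ell-c)^+$ is nonincreasing, and it starts at zero. The other
bound is symmetric.
\end{proof}

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
Let $(x,y,z)$ be an $\eps$-path, and let $(\tilde x,\tilde y,\tilde z)$ be a
$0$-path with $\tilde q_1(0)>0$. Then
\[
\sup_{t\le T}\|x(t)-\tilde x(t)\|\le C\big(\|x(0)-\tilde x(0)\|+\eps\big),
\]
where $C$ depends only on $T,\Lambda,\mu,\nu$ and $\tilde q_1(0)$.
\end{lemma}

\begin{proof}
Write $\lesssim$ for an inequality up to such a constant, and put
\[
D(t)=\sup_{s\le t}\|x(s)-\tilde x(s)\|,\qquad H(t)=D(0)+\eps+\int_0^tD(s)\dif s .
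\]
Both are nondecreasing. Fact~\ref{fact:sk}, applied first to \eqref{eq:u} and
then to \eqref{eq:d}, gives
\begin{equation}\label{eq:reg}
|y(t)-\tilde y(t)|\lesssim H(t),\qquad|z(t)-\tilde z(t)|\lesssim H(t).
\end{equation}
Next, $q_1g_i(x)=q_{i-1}-q_i$ holds on all of $E$, so
\[
\tilde q_1\big(g_i(x)-g_i(\tilde x)\big)
=g_i(x)(\tilde q_1-q_1)+(q_{i-1}-\tilde q_{i-1})-(q_i-\tilde q_i).
\]
We have $0\le g_i\le1$, and $\tilde q_1\ge\tilde q_1(0)\mathrm e^{-T}$ by
\eqref{eq:q1}. Hence $\|g(x(t))-g(\tilde x(t))\|\lesssim D(t)$; no lower bound
on $q_1$ is needed. The same identity, applied to $\tilde x$ at two times, shows
that each coordinate of $G(t)=g(\tilde x(t))$ has Lipschitz constant
$\lesssim1$. Integrating by parts in each coordinate and using \eqref{eq:reg},
\[
\Big\|\int_0^tG\dif(y-\tilde y)\Big\|
=\Big\|G(t)\big(y(t)-\tilde y(t)\big)-\int_0^t(y-\tilde y)\,\dot G\dif s\Big\|
\lesssim H(t).
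\]
Now subtract the two instances of \eqref{eq:path}:
\begin{align*}
x(t)-\tilde x(t)={}&x(0)-\tilde x(0)+m(t)
+\int_0^t\big(b(s,x)-b(s,\tilde x)\big)\dif s+e\big(z(t)-\tilde z(t)\big)\\
&+\int_0^t\big(g(x)-g(\tilde x)\big)\dif y+\int_0^tG\dif(y-\tilde y).
\end{align*}
Since $b$ is affine and $0\le\dot y\le\Lambda$, every term has norm
$\lesssim H(t)$. Thus $D\lesssim H$, and Gronwall's inequality gives
$D(T)\lesssim D(0)+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fluid}]
Since $E$ is bounded, the hypothesis and Lemma~\ref{lem:mart} give
$\E[\|x^N(0)-x^\infty\|+\eps_N]\to0$. So we can choose one sample path for each
$N$ such that $x^N(0)\to x^\infty$ and $\eps_N\to0$. By Lemmas~\ref{lem:lim}
and~\ref{lem:id}, a subsequence of these paths converges to a solution $x$ of
\eqref{eq:fluid} on $[0,T]$. By Lemmas~\ref{lem:id} and~\ref{lem:lip} with
$\eps=0$, there is no other solution. As $T$ is arbitrary, there is exactly one
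solution on $[0,\infty)$.

Now apply Lemma~\ref{lem:lip} to $x^N$ and $x$ and take expectations. This gives
\eqref{eq:rate}. Hence $x^N\to x$ in probability, uniformly on compact
intervals, which implies weak convergence in $D_E[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:phase}]
Replace the $q$ rows of $b$ and $g$ by
\[
b_{i,j}=\lambda r_j\ind{i=1}+a_{i,j},\qquad g_{1,j}=-r_j,\qquad
g_{i,j}=(q_{i-1,j}-q_{i,j})/q_1\quad(i\ge2).
\]
The drift of $x^N$ is again $b+g\dot y^N+e\dot z^N$, and each coordinate makes
steps of size $1/N$ at rate at most $N(\Lambda+\gamma+\mu+\nu)$, where
$\gamma=\max_k\gamma_k$. Summing the rows $q_{1,j}$ gives the drift
$\lambda-\dot y-(\sigma-\nu\delta_1)$ for $q_1$. So \eqref{eq:u} and
\eqref{eq:d} are unchanged, and \eqref{eq:q1} holds with
$\mathrm e^{-\gamma(t-s)}$. Moreover $b$ is affine, and each nonconstant
coordinate of $g$ lies in $[0,1]$ and is a difference of two coordinates divided
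by $q_1$. The proofs above use no other properties of the model.
\end{proof}

\section{Conclusions}\label{sec:concl}

The fluid limit of TABS can be obtained without analyzing the fast fluctuations
of the idle servers. It is enough to know that the overflow processes increase
only when the corresponding pool is empty. This determines the fluid equations,
and it also yields uniqueness and a rate of convergence. Our constant in
\eqref{eq:rate} grows with $T$, so a rate of convergence in steady state would
need a further argument.

\begin{thebibliography}{99}

\bibitem{An} J.~Anselmi. Asynchronous load balancing and auto-scaling:
mean-field limit and optimal design. arXiv:2204.02352.

\bibitem{BBD} S.~Bhamidi, A.~Budhiraja and M.~Dewaskar. Near equilibrium
fluctuations for supermarket models with growing choices. arXiv:2006.03621.

\bibitem{EG} P.~Eschenfeldt and D.~Gamarnik. Join the shortest queue with many
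servers. The heavy traffic asymptotics. arXiv:1502.00999.

\bibitem{GTZ} D.~Gamarnik, J.~N. Tsitsiklis and M.~Zubeldia. Delay, memory, and
messaging tradeoffs in distributed service systems. arXiv:1709.04102.

\bibitem{GBL} D.~Goldsztajn, S.~C. Borst and J.~S.~H. van Leeuwaarden. Utility
maximizing load balancing policies. arXiv:2112.08958.

\bibitem{HK} P.~J. Hunt and T.~G. Kurtz. Large loss networks. \emph{Stochastic
Process. Appl.} 53 (1994), 363--378.

\bibitem{JIQ} Y.~Lu, Q.~Xie, G.~Kliot, A.~Geller, J.~Larus and A.~Greenberg.
Join-Idle-Queue: a novel load balancing algorithm for dynamically scalable web
services. \emph{Perform. Eval.} 68 (2011), 1056--1071.

\bibitem{MP} A.~Mandelbaum and G.~Pats. State-dependent stochastic networks.
Part~I: approximations and applications with continuous diffusion limits.
\emph{Ann. Appl. Probab.} 8 (1998), 569--646.

\bibitem{MDBL} D.~Mukherjee, S.~Dhara, S.~C. Borst and J.~S.~H. van Leeuwaarden.
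Optimal service elasticity in large-scale distributed systems. \emph{Proc. ACM
Meas. Anal. Comput. Syst.} 1 (2017). arXiv:1703.08373.

\bibitem{MS} D.~Mukherjee and A.~Stolyar. Join idle queue with service
elasticity: large-scale asymptotics of a nonmonotone system. \emph{Stoch. Syst.}
9 (2019), 338--358.

\bibitem{Sk} A.~V. Skorokhod. Stochastic equations for diffusion processes in a
bounded region. \emph{Theory Probab. Appl.} 6 (1961), 264--274.

\bibitem{TX} J.~N. Tsitsiklis and K.~Xu. On the power of (even a little)
resource pooling. \emph{Stoch. Syst.} 2 (2012), 1--66.

\end{thebibliography}

\appendix
\section{Convergence of the stationary distribution}\label{app:stat}

Here service times are exponential, $B<\infty$, and $\lambda\in(0,1)$ is
constant.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
By Lemma~\ref{lem:id} it suffices to bound $\int_0^T\|x-x^*\|^2\dif t$ for
$0$-paths, uniformly in $T$. Write $|\cdot|_2$ for the norm of $L^2[0,T]$, and
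$C$ for constants that depend only on $\lambda,\mu,\nu,B$. Put
\[
h=(q_1-\lambda)^+,\qquad f=(\lambda-q_1)^++q_2 .
\]
Both lie in $[0,1]$, and $\|x-x^*\|\le2(h+f+\delta_1)+u$. We bound these four
functions in $L^2$. We have $\dot q_1=f-h-\dot y$. Where $\dot y>0$, equation
\eqref{eq:id} gives $\dot y=\lambda-\sigma$, that is, $\dot q_1=\nu\delta_1$.
Consequently,
\begin{equation}\label{eq:key}
\dot q_1\ge-h,\qquad\nu\delta_1\dot y\le|\dot q_1|\qquad\text{a.e.}
\end{equation}

\emph{Step 1: $h$ and $\dot q_1$.} By \eqref{eq:key}, once $q_1\ge\lambda$ it
remains so. Before that time $h=0$. After it, $L=\sum_iq_i\in[0,B]$ satisfies
$\dot L\le\lambda-q_1=-h$, because $\sum_{i\ge2}g_i\le1$. So
$\int_0^Th\dif t\le B$. Since $|\dot q_1|\le\dot q_1+2h$, also
$\int_0^T|\dot q_1|\dif t\le1+2B$. Both $h$ and $|\dot q_1|$ are at most one, so
$|h|_2,|\dot q_1|_2\le C$.

\emph{Step 2: $\delta_1$ and $u$.} The equations for $\delta_1$ and $u$ give
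\[
\delta_1\dot\delta_1+\nu\delta_1^2=\delta_1(\dot y-\dot z)\le|\dot q_1|/\nu,
\qquad u\dot u+\mu u^2=u(\nu\delta_1-\dot q_1).
\]
Integrating the first relation yields $|\delta_1|_2\le C$. The second then
yields $\mu|u|_2^2\le\frac12+C|u|_2$, so $|u|_2\le C$.

\emph{Step 3: $f$.} Adding the equations for $q_1$ and $\delta_1$ gives
\[
f=\dot\delta_1+R,\qquad R=\dot q_1+h+\nu\delta_1+\dot z .
\]
Where $\dot z>0$ we have $u=\delta_0=0$, and so $h+\delta_1\ge1-\lambda$. Thus
$\dot z\le(h+\delta_1)/(1-\lambda)$, and $|R|_2\le C$. Further, $\dot q_1\le f$
and $\dot q_2\ge-q_2$ imply $\dot f\ge-2f$. Integration by parts now gives
\[
|f|_2^2=\big[f\delta_1\big]_0^T-\int_0^T\dot f\,\delta_1\dif t+\int_0^TfR\dif t
\le1+|f|_2\big(2|\delta_1|_2+|R|_2\big),
\]
so $|f|_2\le C$.

This proves the integral bound. Finally, $\|x(t)-x^*\|$ is Lipschitz and square
integrable on $[0,\infty)$, so it tends to zero.
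\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inter}]
Fix $T$. We have just shown that $\int_0^T\|x-x^*\|^2\dif t\le C_0$ for every
$0$-path. By Lemma~\ref{lem:lim} there is an $\eps>0$ such that this integral is
at most $C_0+1$ for every $\eps$-path. Since $x^N$ is stationary and $E$ has
diameter at most $4$,
\[
\E\|x^N(0)-x^*\|^2=\frac1T\,\E\int_0^T\|x^N(t)-x^*\|^2\dif t
\le\frac{C_0+1}{T}+16\,\mathbb P(\eps_N>\eps).
\]
Let $N\to\infty$, using Lemma~\ref{lem:mart}, and then let $T\to\infty$.
\end{proof}

\end{document}
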